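\documentclass[12pt]{amsart}
\usepackage{amscd,amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}
\newtheorem{exms}[thm]{Examples}
\numberwithin{equation}{section}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bL}{{\mathbb L}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sQ}{{\mathcal Q}}
\newcommand{\sR}{{\mathcal R}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\MT}{{\mathcal{MT}}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fr}{{\mathfrak r}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\fv}{{\mathfrak v}}
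\newcommand{\tu}{\widetilde{\mathfrak u}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\dlog}{d\log}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\li}{\operatorname{li}}
\newcommand{\Cor}{\operatorname{Cor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\spe}{\operatorname{sp}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\ov}{\overline}

\begin{document}
\title[Mixed Tate motives over truncated polynomial rings]{Multiple polylogarithms and mixed Tate motives over $k[t]/(t^{m+1})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an algebraically closed field $k\subset\C$, we construct from multiple polylogarithms a Tannakian category of mixed Tate motives over $k[t]/(t^{m+1})$. We prove that the infinitesimal part of its extension groups is the relative $K$-theory of this ring, in all weights and degrees. Over a number field we obtain the whole rational $K$-theory. The main new ingredient is a description of the algebra of symmetric multiple polylogarithms. It gives, in every weight, the resolution of K\"ahler differentials conjectured by Cathelineau, with multiple polylogarithms in place of the classical ones.
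\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic zero, and put $k_m=k[t]/(t^{m+1})$. In this paper we build an abelian category of mixed Tate motives over $k_m$ out of multiple polylogarithms, and we show that its Ext groups compute the $K$-theory of $k_m$ relative to $k$.

Mixed Tate motives over $k$ should be the comodules over a graded Lie coalgebra $\sL(k)$ spanned by multiple polylogarithms. Bloch and Esnault \cite{BE} and Goncharov \cite[\S 4]{GEuc} proposed a similar picture over the dual numbers. For general $m$, it asks for a Lie coalgebra $\sL(k_m)$ whose cohomology in weight $n$ is
\begin{equation}\label{eqn:expected}
H^i(\sL(k_m))_n\cong K^{(n)}_{2n-i}(k_m),
\end{equation}
where $K^{(n)}_j$ is the $n$-th Adams eigenspace of $K_j\otimes\Q$. Krishna and Park \cite{KP} constructed a triangulated category of motives over $k_m$ from additive cycles, and left its comparison with $K$-theory open. Trace methods now provide a motivic cohomology of $k_m$ that has the right relation to $K$-theory \cite{EM}, but they do not describe it by polylogarithms.

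To our knowledge, the published descriptions of this kind stop at weight three. In weight two they are due to Bloch and Esnault \cite{BE} for $m=1$ and to \"Unver \cite{U1} for all $m$. For the first order part, Cathelineau \cite{Ca} conjectured that a complex of infinitesimal classical polylogarithms resolves $\Omega^{n-1}_{k/\Q}$, and he treated weight three (see \cite[Conjecture~2.1]{GEuc}). Regulators of higher weight over the dual numbers were constructed in \cite{U2}.

We need some terminology to state our results. We start from a \emph{polylogarithmic Hopf algebra} $H$ over $k$. This is a graded Hopf algebra generated by iterated integrals which satisfy the standard identities (Definition~\ref{defn:PHA}). The Hodge iterated integrals give one for every $k\subset\C$, and the motivic ones give one for $k=\ov\Q$. Let $\sL(k)$ be the Lie coalgebra of indecomposables of $H$, and let $\MT(k)$ be its category of finite dimensional graded comodules. Let $\bL$ be the Lie coalgebra obtained by adjoining to $\sL(k)$ the hyperlogarithms $I(t;x_1,\dots,x_n;0)$ with $x_i\in k$. Finally, let $\sS\subset k\otimes H$ be the kernel of the left invariant derivation $k\otimes H\to\Omega^1_{k/\Q}\otimes H$ defined by $\dlog\colon H_1\to\Omega^1_{k/\Q}$.

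\begin{thm}\label{thm:Main}
For $m\ge1$ there is an explicit subquotient $\sL(k_m)$ of $\bL$, with $\sL_1(k_m)=k_m^\times\otimes\Q$, whose Tannakian category $\MT(k;m)$ of finite dimensional graded comodules has the following properties.
\begin{enumerate}
\item There are tensor functors $\MT(k)\to\MT(k;m)\to\MT(k)$ whose composite is the identity.
\item For all $i$ and $n$, a regulator map gives an isomorphism
\begin{multline*}
\Ext^i_{\MT(k;m)}(\Q(0),\Q(n))\\
\cong\Ext^i_{\MT(k)}(\Q(0),\Q(n))\oplus K^{(n)}_{2n-i}(k_m,(t)).
\end{multline*}
\item The kernel $\fu$ of the map from the fundamental Lie algebra of $\MT(k;m)$ to that of $\MT(k)$ is free. The comodule $H^1(\fu)$ is the direct sum, over $j\ge1$, of $m$ copies of $\sS$ with weights raised by $j$.
\item The liftings of an object $M$ of $\MT(k)$ to $\MT(k;m)$ correspond bijectively to the equivalence classes of Griffiths transversal deformations of $M$ of order $m$ (Definition~\ref{defn:transversal}).
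\end{enumerate}
\end{thm}

No conjecture on the cohomology of $\sL(k)$ is assumed. Part (4) is an infinitesimal form of Goncharov's universality conjecture: every deformation allowed by Hodge theory comes from polylogarithms. Universality over number fields is a theorem of Kupers, Rudenko and Sierra \cite{KRS}. Combining the two gives all of \eqref{eqn:expected}.

\begin{cor}\label{cor:numberfields}
Let $k=\ov\Q$ and let $H$ be the Hopf algebra of framed mixed Tate motives. Then \eqref{eqn:expected} holds for all $i$, $n$ and $m$. For a number field $F$, the $\Gal(\ov\Q/F)$-equivariant objects of $\MT(\ov\Q;m)$ form a Tannakian category in which
\[
\Ext^i(\Q(0),\Q(n))\cong K^{(n)}_{2n-i}\bigl(F[t]/(t^{m+1})\bigr).
\]
\end{cor}

The proof of Theorem~\ref{thm:Main} rests on the following first order statement, for which $k$ need not be algebraically closed.

\begin{thm}\label{thm:linear}
The algebra $\sS$ is spanned over $\Q$ by the symmetric multiple polylogarithms of Definition~\ref{defn:theta}. For every $n\ge1$, the weight $n$ part of the cochain complex of $\sL=\sL(k)$ with coefficients in $\sS$ gives an exact sequence
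\[
0\to\sS_n\to(\sL\otimes\sS)_n\to(\Lambda^2\sL\otimes\sS)_n\to\cdots\to\Lambda^n\sL_1\otimes k\to\Omega^n_{k/\Q}\to0 .
\]
\end{thm}

Our results have the following limits. They concern Tate motives with rational coefficients in characteristic zero, and we make no comparison with additive cycles. We use polylogarithms of all depths, so we do not prove Cathelineau's conjecture in its original form, nor the scissors congruence conjectures of \cite{GEuc} (see however Remark~\ref{remk:Goncharov}). The elements of $\sL(k_m)$ are combinations of hyperlogarithms whose singularities at $t=0$ cancel to the required order. We do not show that one can choose each term to be regular.

The paper is organized as follows. Section~\ref{section:PHA} lists the identities that we use. In Section~\ref{section:sym} we prove Theorem~\ref{thm:linear}. The product formula used there is the one familiar from the symmetric multiple zeta values of Kaneko and Zagier (see \cite{Ja}, and \cite{Ka} for related polylogarithms), and the spanning statement is analogous to a theorem of Yasuda \cite{Ya}. In Section~\ref{section:cat} we put the Knizhnik--Zamolodchikov connection in a normal form modulo $t^{m+1}$. Its coefficients are the additive polylogarithms from which $\sL(k_m)$ is defined. Section~\ref{section:free} determines $\fu$. The point there is that subalgebras of free Lie algebras are free, which reduces the non-linear problem to Theorem~\ref{thm:linear}. The last section contains the comparison with $K$-theory.

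\section{Polylogarithmic Hopf algebras}\label{section:PHA}

\subsection{Conventions}
Tensor products are over $\Q$, and $\Omega^i_k=\Omega^i_{k/\Q}$. Our Lie algebras $\fa=\prod_{n\ge1}\fa_n$ are the duals of positively graded Lie coalgebras $\fa^\vee$, with their linearly compact topology. The grading is called the \emph{weight}. Subspaces, spans and commutators of subspaces of $\fa$ are understood to be closed.

We write $H^i(\fa)$ for the cohomology of $\Lambda^\bullet\fa^\vee$, and we call the elements of $H^1(\fa)$ \emph{characters}. We say that $\fa$ is \emph{free} if $H^2(\fa)=0$. In that case $H^2$ vanishes on all comodules by d\'evissage, so $H^i(\fa)=0$ for all $i\ge2$.

For a $\Q$-vector space $E$, put $\fa\hot E=\Hom(\fa^\vee,E)$. The \emph{components} of $x\in\fa\hot E$ are its images in $\fa$ under the $\Q$-linear maps $E\to\Q$. For a subspace $V\subset\fa$, we have $x\in V\hot E$ if and only if all components of $x$ lie in $V$.

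A \emph{word} is a finite sequence $\mathbf x=x_1\cdots x_n$ of elements of $k$. We consider arbitrary formal series in non-commuting variables $X_a$, $a\in k$, and we write $\langle F,\mathbf x\rangle$ for the coefficient of $X_{\mathbf x}=X_{x_1}\cdots X_{x_n}$ in $F$. Let $\fp$ be the Lie algebra of all Lie series with rational coefficients, with the $X_a$ in weight one.

\begin{lem}\label{lem:SW}
Every graded subalgebra $\fv\subset\fp$ is free.
\end{lem}
\begin{proof}
For a finite set $T\subset k$, let $\fv_T$ be the image of $\fv$ after setting $X_a=0$ for $a\notin T$. This is a graded subalgebra of a finitely generated free Lie algebra. It is free by the Shirshov--Witt theorem \cite[Chapter~2]{Re}. The complex $\Lambda^\bullet\fv^\vee$ is the filtered union of the complexes $\Lambda^\bullet\fv_T^\vee$.
\end{proof}

\subsection{The axioms}
Let $H$ be a connected graded commutative Hopf algebra over $\Q$. Put $G=\Spec H$ and $\sL=\sL(k)=H_{>0}/H_{>0}^2$, and let $\fg$ be the Lie algebra of $G$, so that $\fg^\vee=\sL$. Suppose that $H$ is generated by elements $I(a;\mathbf x;b)$, where $a,b\in k$, whose weight is the length of the word $\mathbf x$. Set
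\[
\Phi_{a,b}=\sum_{\mathbf x}I(a;\mathbf x;b)X_{\mathbf x},\qquad\Phi_a=\Phi_{0,a}.
\]
Let $\sQ$ be the quasi-shuffle algebra of words in the letters $(z,s)\in k^\times\times\Z_{>0}$, where $(z,s)$ and $(z',s')$ merge to $(zz',s+s')$. It is a Hopf algebra under deconcatenation \cite{Ho}.

\begin{defn}\label{defn:PHA}
We call $H$ a \emph{polylogarithmic Hopf algebra} over $k$ if the following hold.

\noindent (P1) The series $\Phi_{a,b}$ are group-like, and $\Phi_{a,b}\Phi_{b,c}=\Phi_{a,c}$.

\noindent (P2) Let a point $g$ of $G$ act on series by $X_a\mapsto\Phi_a(g)X_a\Phi_a(g)^{-1}$. Then $\Phi_a(hg)=h(\Phi_a(g))\,\Phi_a(h)$.

\noindent (P3) There is an isomorphism $\log\colon k^\times\otimes\Q\to H_1$ such that $I(a;c;b)=\log(b-c)-\log(a-c)$, where $\log0=0$.

\noindent (P4) For $\phi(t)=\lambda t^N$ with $\lambda\in k^\times$ and $N\ge1$, put $\phi_*X_0=NX_0$ and $\phi_*X_a=X_{\phi(a)}$ for $a\ne0$. Then, for $a\neq0$,
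\[
\phi_*\Phi_a=\exp(-\log\lambda\cdot X_0)\,\Phi_{\phi(a)}\,\exp(\log\phi'(a)\cdot X_{\phi(a)}).
\]

\noindent (P5) There are elements $\Cor(x_0,\dots,x_n)\in\sL_n$, invariant under cyclic permutations and under simultaneous translations of the arguments, such that in $\sL_n$
\[
I(x_0;x_1\cdots x_n;x_{n+1})=\Cor(x_1,\dots,x_{n+1})-\Cor(x_0,\dots,x_n).
\]

\noindent (P6) There is a series $\Gamma(X)\in1+\prod_{n\ge1}H_nX^n$, with $\Gamma(X)\Gamma(-X)=1$, such that the elements
\[
\Li_{s_1,\dots,s_r}(z_1,\dots,z_r)=(-1)^r\bigl\langle\Phi_1\Gamma(X_1),\,a_00^{s_1-1}\cdots a_{r-1}0^{s_r-1}\bigr\rangle,
\]
where $a_r=1$ and $z_i=a_i/a_{i-1}$, define an algebra homomorphism $\sQ\to H$.
\end{defn}

\begin{exms}\label{exms:H}
(1) Let $k\subset\C$, and let $H$ be generated by the framed Hodge--Tate structures attached to the iterated integrals with arguments in $k$. Axioms (P1)--(P3) are the shuffle, path composition, coproduct and weight one formulas of \cite{GGal}, with the two factors of the coproduct interchanged. Axiom (P4) is the functoriality of the fundamental groupoid with tangential base points \cite{DG}. Axiom (P5) is satisfied by Goncharov's correlators \cite{GCor}; see also \cite[\S\S1.2, 2.1]{CMRR}. Axiom (P6) is the regularized double shuffle theorem \cite[Theorems~1.2 and~1.4]{GPer}. There $\log\Gamma(X)$ is a linear combination of the terms $\zeta(n)X^n$ with $n\ge2$. It is odd because the framed objects $\zeta(2j)$ vanish.

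(2) By the same references, the motivic iterated integrals over $\ov\Q$ satisfy (P1)--(P6). They span the whole Hopf algebra of framed mixed Tate motives over $\ov\Q$, by \cite[Corollary~B]{KRS}.
\end{exms}

We fix such an $H$. By (P2), the group $G$ acts on $\fp$, and it fixes $X_0$. By (P4),
\begin{equation}\label{eqn:commute}
g\circ\phi_*=\Ad\bigl(\exp((\log\lambda)(g)X_0)\bigr)\circ\phi_*\circ g .
\end{equation}

We define $\bL=(\fg\ltimes\fp)^\vee$. We write $I(t;\mathbf x;0)\in\bL$ for the functional which is $\langle-,\mathbf x\rangle$ on $\fp$ and zero on $\fg$. Its cobracket is given by the usual formula for iterated integrals, with $t$ as an end point. The map $\spe\colon\bL\to\sL$ dual to $\fg\subset\fg\ltimes\fp$ is the specialization at $t=0$.

\subsection{The connection}
We use absolute logarithmic forms on $k[[t]]$, that is, elements of $\Omega^\bullet_k[[t]]\oplus\Omega^{\bullet-1}_k[[t]]\wedge dt/t$. Let $\nu\in\fg\hot\Omega^1_k$ be the map which is $\dlog$ on $\sL_1$ and zero in higher weights. Put
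\[
\kappa=-X_0\,\dlog t-\sum_{a\ne0}X_a\,\dlog(1-t/a)=\omega_0\frac{dt}{t}+\sum_{w\ge1}\frac{d(\omega_wt^w)}{w},
\]
where
\[
\omega_0=-X_0,\qquad\omega_w=\sum_{a\ne0}a^{-w}X_a\in\fp_1\hot k\quad(w\ge1).
\]

\begin{lem}\label{lem:flat}
We have $[\nu,\kappa]+\frac12[\kappa,\kappa]=0$. In particular, $[\nu,\omega_1]=-[X_0,d\omega_1]$.
\end{lem}
\begin{proof}
Write $\kappa=-\sum_af_aX_a$. For $a\ne0$ and $b\ne a$, let $f_{ba}\in\Omega^1_k$ be the form obtained by substituting $t=a$ in the rational expression for $f_b$. By (P3), we have $[\nu,X_a]=\sum_{b\ne a}f_{ba}[X_b,X_a]$ for $a\neq0$.

The coefficient of $[X_0,X_a]$ in $[\nu,\kappa]+\frac12[\kappa,\kappa]$ is therefore $\dlog(t/a)\wedge\dlog(1-t/a)=0$. For distinct $a,b\ne0$, the coefficient of $[X_b,X_a]$ is
\[
(f_b-f_{ba})\wedge(f_a-f_{ab})-f_{ba}\wedge f_{ab}.
\]
The first term is $\dlog u\wedge\dlog(1-u)$ with $u=(t-b)/(a-b)$. The second is a $2$-form in the single variable $a/b$. Both vanish. For the last assertion, take the coefficient of $t\cdot dt/t$.
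\end{proof}

\section{Symmetric polylogarithms and K\"ahler differentials}\label{section:sym}

In this section (P4) is used only for $N=1$, and $k$ may be any field of characteristic zero.

Write $H_k=k\otimes H$, and view its elements as functions on $G_k$. Let
\[
\partial\colon H_k\to\Omega^1_k\otimes H
\]
be the left invariant $k$-linear derivation attached to $\nu$. Thus $\partial f(g)$ is the derivative of $f(g\exp(\epsilon\nu))$ at $\epsilon=0$, and $\partial(\log a)=\dlog a$. Its kernel $\sS$ is a graded subalgebra. It is stable under left translations, and hence is an $\sL$-comodule.

\begin{defn}\label{defn:theta}
A non-empty word $\mathbf x$ is \emph{admissible} if its first and last letters are non-zero. Its \emph{symmetric multiple polylogarithm} is the function $g\mapsto\langle g\omega_1,\mathbf x\rangle$, that is,
\[
\Theta(\mathbf x)=\sum_{a\ne0}a^{-1}\otimes\langle\Phi_aX_a\Phi_a^{-1},\mathbf x\rangle\in H_k .
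\]
If $\mathbf x$ has length $n+1$, then $\Theta(\mathbf x)$ has weight $n$. Let $B$ be the $\Q$-span of these elements.
\end{defn}

An admissible word annihilates $[X_0,\fp]$, and $G$ fixes $X_0$. Lemma~\ref{lem:flat} therefore gives $\partial\Theta(\mathbf x)(g)=\langle g[\nu,\omega_1],\mathbf x\rangle=0$. So $B\subset\sS$.

\begin{prop}\label{prop:product}
$B$ is a $k$-subalgebra of $H_k$.
\end{prop}
\begin{proof}
For $a\ne0$, put $\Psi_a=\Phi_a\exp(\log a\cdot X_a)\Gamma(X_a)$. Then $\Psi_aX_a\Psi_a^{-1}=\Phi_aX_a\Phi_a^{-1}$. Since $\Phi_a$ is group-like and $\Gamma(-X)=\Gamma(X)^{-1}$, the series $\Psi_a^{-1}$ is the image of $\Psi_a$ under the anti-automorphism $X_b\mapsto-X_b$.

By (P4) for $\phi(t)=at$, we have $\phi_*(\Phi_1\Gamma(X_1))=\exp(-\log a\cdot X_0)\Psi_a$. The exponential does not affect words which do not begin with $0$. Hence the formula in (P6) holds for any $a_r\neq0$, if we replace $\Phi_1\Gamma(X_1)$ by $\Psi_{a_r}$.

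Write an admissible word as $\mathbf x=a_00^{s_1-1}a_1\cdots0^{s_r-1}a_r$, with $r\ge0$ and all $a_i\ne0$, and put $z_i=a_i/a_{i-1}$. Cutting $\mathbf x$ at each $a_i$, we get
\begin{multline}\label{eqn:convolution}
(-1)^ra_0\Theta(\mathbf x)=\sum_{i=0}^r(z_1\cdots z_i)^{-1}\Li_{s_1,\dots,s_i}(z_1,\dots,z_i)\\
\cdot(-1)^{s_{i+1}+\cdots+s_r}\Li_{s_r,\dots,s_{i+1}}(z_r^{-1},\dots,z_{i+1}^{-1}).
\end{multline}
The right side depends only on the word $(z_1,s_1)\cdots(z_r,s_r)\in\sQ$. Since $a_0$ is arbitrary, $B$ is a $k$-vector space. It is the image of the $k$-linear map $k\otimes\sQ\to H_k$ defined by the right side.

Reversing words, inverting all $z_i$, and multiplying a word by $\prod z_i^{-1}$ or by $(-1)^{\sum s_i}$ are algebra automorphisms of $k\otimes\sQ$. By (P6), the right side of \eqref{eqn:convolution} is thus the convolution of two algebra homomorphisms from the Hopf algebra $k\otimes\sQ$ to the commutative algebra $H_k$. Such a convolution is an algebra homomorphism.
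\end{proof}

\begin{prop}\label{prop:indec}
The space $B_1$ is the kernel of $k\otimes\sL_1\to\Omega^1_k$. For $n\ge2$, the map $B_n\to k\otimes\sL_n$ is surjective.
\end{prop}
\begin{proof}
Let $f\colon\sL_n\to k$ be a $\Q$-linear map whose $k$-linear extension kills the image of $B_n$.

Suppose first that $n=1$. This case is known (see \cite{Ca}). By (P3),
\[
ab\,\Theta(ab)=b\otimes\log b-a\otimes\log a+(a-b)\otimes\log(a-b),
\]
where the argument of $\Theta$ is the word with letters $a$ and $b$. So $x\mapsto xf(\log x)$ is additive. It also satisfies the Leibniz rule. Hence it is a derivation, and $f$ factors through $\Omega^1_k$. This proves the first assertion.

Let $n\ge2$, and write $f(x_0,\dots,x_n)$ for the value of $f$ on $\Cor(x_0,\dots,x_n)$. Take $a\ne0$ and any word $\mathbf y$ of length $n-1$. Modulo products, only the two extreme cuts contribute to $\Theta(a\mathbf ya)$. By (P5),
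\[
a\,\Theta(a\mathbf ya)\equiv I(a;\mathbf ya;0)+I(0;a\mathbf y;a)=\Cor(\mathbf y,a,0)-\Cor(0,a,\mathbf y).
\]
Cyclic symmetry gives $f(a,0,\mathbf y)=f(0,a,\mathbf y)$. By translation invariance, $f$ is symmetric in its first two arguments. Being cyclically symmetric as well, it is symmetric in all of them.

By (P5) again, $f(I(a;\mathbf x;b))$ does not depend on the order of the letters of $\mathbf x$. The product $I(a;x_1;b)I(a;x_2\cdots x_n;b)$ vanishes in $\sL_n$, and it is a sum of $n$ such iterated integrals. Thus $nf(I(a;\mathbf x;b))=0$, and $f=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Choose a transcendence basis $(y_\alpha)$ of $k$ over $\Q$. The forms $\dlog y_\alpha$ are a basis of $\Omega^1_k$. By Proposition~\ref{prop:indec}, the elements $\log y_\alpha$ can be completed to a basis of $k\otimes\sL$ by the classes of homogeneous elements $b_\gamma\in B$. By Leray's theorem, $H_k$ is the polynomial algebra on the $\log y_\alpha$ and the $b_\gamma$. As $\partial b_\gamma=0$, we have
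\begin{equation}\label{eqn:partial}
\partial=\sum_\alpha\dlog y_\alpha\cdot\frac{\partial}{\partial\log y_\alpha}.
\end{equation}
Hence $\sS=k[b_\gamma]$. This is contained in $B$ by Proposition~\ref{prop:product}, so $\sS=B$.

The left invariant vector fields in \eqref{eqn:partial} commute with each other. Therefore
\begin{equation}\label{eqn:nunu}
[\nu,\nu]=0 .
\end{equation}
Moreover, $(\Omega^\bullet_k\otimes H,\partial)$ is the de Rham complex of a polynomial algebra over $\sS$. It is thus a resolution of $\sS$ by cofree comodules, and it respects weights if $\Omega^i_k$ is placed in weight $i$. Its complex of invariants is $\Omega^\bullet_k$ with zero differential. Hence $H^i(\fg,\sS)$ is concentrated in weight $i$.

It remains to identify the cokernel of the last differential in weight $n$. Its source is
\[
(\Lambda^{n-1}\sL_1\otimes\sS_1)\oplus(\sL_2\otimes\Lambda^{n-2}\sL_1\otimes k).
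\]
The quotient of $\Lambda^n\sL_1\otimes k$ by the image of the first summand is $\Lambda^n_k((k\otimes\sL_1)/\sS_1)=\Omega^n_k$. The second summand maps to zero in this quotient, by \eqref{eqn:nunu}.
\end{proof}

\section{The category $\MT(k;m)$}\label{section:cat}

From now on $k$ is algebraically closed. We fix $m\ge1$ and put
\[
e=m+1,\qquad J=t^ek[[t]],\qquad\rho(w)=\lfloor w/e\rfloor+1\quad(w\ge0).
\]

\subsection{A normal form}
The form $\Xi=\nu+\kappa$ has weight one and is closed. By Lemma~\ref{lem:flat} and \eqref{eqn:nunu}, it satisfies $d\Xi+\frac12[\Xi,\Xi]=0$. So do its gauge transforms
\begin{equation}\label{eqn:gauge}
\Xi^\xi=\exp(-\ad\xi)\,\Xi+\frac{1-\exp(-\ad\xi)}{\ad\xi}\,d\xi .
\end{equation}

\begin{prop}\label{prop:normal}
There is a unique $\xi=\sum_{n\geq1}\xi_n$, with $\xi_n\in\fp_n\hot J^n$, such that
\[
\Xi^\xi=\nu+\sum_{w\ge0}\theta_wt^w\frac{dt}{t}+\sum_{w\ge1}\nu_wt^w,\qquad\theta_w\in\fp_{\rho(w)}\hot k,\quad\nu_w\in\fp\hot\Omega^1_k .
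\]
It has the following properties.
\begin{enumerate}
\item Only weights $\le\rho(w)$ occur in $\nu_w$.
\item $\theta_w=P_w(\omega_0,\dots,\omega_w)$ for a universal Lie polynomial $P_w$ over $\Q$. Each monomial of $P_w$ has $\rho(w)$ factors, whose indices add up to $w$.
\item Let $w=r+je$ with $0\le r<e$. If all variables other than $\omega_r$ and $\omega_e$ are set to zero, then $P_w$ becomes $(\ad\omega_e)^j\omega_r/(j!\,e^j)$.
\end{enumerate}
\end{prop}
\begin{proof}
For any $\xi$ with $\xi_n\in\fp_n\hot J^n$, the weight $n$ part of \eqref{eqn:gauge} is $d\xi_n+c_n$. Here $c_n$ depends only on $\xi_1,\dots,\xi_{n-1}$, and it is divisible by $t^{(n-1)e}$ as a logarithmic form. There is exactly one choice of $\xi_n$ which removes the terms $t^wdt/t$ with $w\ge ne$. This proves existence, uniqueness and (1).

The recursion uses only the part $\sum\omega_wt^wdt/t$ of $\Xi$. It can therefore be run in the free Lie algebra over $\Q$ on symbols $\omega_w$, and this gives (2). If only $\omega_r$ and $\omega_e$ are present, then $\xi=-\omega_et^e/e$ transforms this part into
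\[
\exp(t^e\ad\omega_e/e)\,\omega_r\,t^r\frac{dt}{t},
\]
which is in normal form. Now (3) follows from uniqueness.
\end{proof}

We write $\Xi_m$ for this normal form. Its coefficients $\theta_w$ are linear maps
\[
\li_w\colon\bL_n\to k,\qquad(n-1)e\le w<ne,
\]
which we call the \emph{additive polylogarithms} of weight $n$. For example, if $m=1$, then
\[
\theta_0=\omega_0,\quad\theta_1=\omega_1,\quad\theta_2=\tfrac12[\omega_2,\omega_0],\quad\theta_3=\tfrac12[\omega_2,\omega_1]+\tfrac13[\omega_3,\omega_0].
\]

\subsection{The Lie coalgebra}
The following definition is inductive in the weight, like that of the higher Bloch groups. We write $\delta$ for the cobracket.

\begin{defn}\label{defn:Lkm}
Put $\widetilde\sL_n=\bL_n/\sR_n$, where $\sR_n$ consists of the elements $x$ such that
\[
\spe(x)=0,\qquad\li_w(x)=0\ \text{ for }\rho(w)=n,\qquad\delta x=0\ \text{ in }\Lambda^2\widetilde\sL .
\]
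Put
\[
\sL_n(k_m)=\{x\in\widetilde\sL_n\mid\li_{(n-1)e}(x)=0,\ \delta x\in\Lambda^2\sL(k_m)\}.
\]
The category $\MT(k;m)$ consists of the finite dimensional graded comodules over $\sL(k_m)$.
\end{defn}

Thus $\widetilde\sL$ consists of the hyperlogarithms modulo $t^{m+1}$, and $\sL(k_m)$ is its unramified part. In weight one, we identify $I(t;a;0)$ with $(1-t/a)^{-1}$ for $a\neq0$, and $I(t;0;0)$ with $t^{-1}$. Then $\bL_1=k(t)^\times\otimes\Q$, and $\li_w(f)$ is the coefficient of $t^w$ in $tf'/f$. Hence $\sL_1(k_m)=k_m^\times\otimes\Q$.

We shall work with the dual description. Let $\tu\subset\fp$ be the smallest $\fg$-stable subalgebra that contains the components of all $\theta_w$. Let $\fr\subset\tu$ be the smallest $\fg$-stable ideal that contains the components of the $\theta_w$ with $e\mid w$. Both are graded. Put $\fu=\tu/\fr$.

By induction on the weight, $\sR$ is the annihilator of the subalgebra generated by $\fg$ and the components of the $\theta_w$. In the same way, $\sL(k_m)$ is the annihilator of $\fr$ in $\widetilde\sL$. So
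\begin{equation}\label{eqn:dual}
\widetilde\sL=(\fg\ltimes\tu)^\vee,\qquad\sL(k_m)=(\fg\ltimes\fu)^\vee .
\end{equation}

\begin{lem}\label{lem:transversal}
\begin{enumerate}
\item For $w\ge1$ we have $\nu_w\in\tu\hot\Omega^1_k$.
\item For $w\ge0$ we have $[\nu,\theta_w]\in[\tu,\tu]\hot\Omega^1_k$.
\item If $e\mid w$, then $[\nu,\theta_w]\in[\tu,\fr]\hot\Omega^1_k$.
\end{enumerate}
\end{lem}
\begin{proof}
The coefficient of $t^wdt/t$ in $d\Xi_m+\frac12[\Xi_m,\Xi_m]=0$ gives
\begin{equation}\label{eqn:MC}
d\theta_w-w\nu_w+[\nu,\theta_w]+\sum_{i+j=w,\ i\ge1}[\nu_i,\theta_j]=0 .
\end{equation}
By induction on $w\geq1$, it follows that $(w+\ad\theta_0)\nu_w\in\tu\hot\Omega^1_k$. The operator $w+\ad\theta_0$ is invertible on $\fp$, and its inverse preserves $\tu$. This proves (1).

Now take the part of \eqref{eqn:MC} of weight $\rho(w)+1$. It contains all of $[\nu,\theta_w]$. By Proposition~\ref{prop:normal}(1), the first two terms do not contribute. This proves (2). If $e$ divides $w$ but not $j$, then $\rho(i)+\rho(j)=\rho(w)$, so $[\nu_i,\theta_j]$ does not contribute either. This proves (3).
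\end{proof}

\section{The infinitesimal fundamental Lie algebra}\label{section:free}

For a character $\pi$ of $\tu$ and for $w\ge0$, let $c_w(\pi)\in H_k$ be the function
\[
c_w(\pi)(g)=\pi(g\theta_w).
\]
By Lemma~\ref{lem:transversal}(2), we have $\partial c_w(\pi)(g)=\pi(g[\nu,\theta_w])=0$, so $c_w(\pi)\in\sS$. Also, $c_0(\pi)=-\pi(X_0)\in\Q$. Write $\{j\}$ for the operation of raising weights by $j$. We obtain a map of graded comodules
\begin{equation}\label{eqn:c}
c=(c_w)\colon H^1(\tu)\to\Q\{1\}\oplus\bigoplus_{w\ge1}\sS\{\rho(w)\}.
\end{equation}
It is injective, because the $\fg$-modules generated by the components of the $\theta_w$ generate $\tu$. We shall show that it is surjective.

\subsection{An auxiliary Lie algebra}
Fix an integer $D\ge e$. Let $V_i\subset\fp$ be the $\fg$-module generated by the components of $\omega_i$, and let $\fv$ be the subalgebra generated by $V_0,\dots,V_D$. Let $\fv^w$ be the span of the iterated brackets of elements of $V_{i_1},\dots,V_{i_l}$, where $l\ge1$ and $i_1+\dots+i_l=w$. It is graded by weight and $\fg$-stable, and $\fv^0=\Q X_0$.

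\begin{lem}\label{lem:grading}
In each weight, $\fv$ is the direct sum of finitely many of the spaces $\fv^w$.
\end{lem}
\begin{proof}
Clearly $\fv_n=\sum_{w\le nD}\fv_n^w$. Let $\tau=\phi_*$ for $\phi(t)=2t$. Then $\tau\omega_i=2^i\omega_i$. For $x\in\fg$ and $y\in\fp$, formula \eqref{eqn:commute} gives
\[
\tau[x,y]=[x,\tau y]-x(\log2)\,[X_0,\tau y].
\]
Let $C^l\fv^w$ be the span of the brackets as above with at least $l$ factors. The elements $y\in V_i$ with $(\tau-2^i)y\in C^2\fv^i$ form a $\fg$-submodule which contains the components of $\omega_i$. So they form all of $V_i$.

Since $\tau$ is a homomorphism, it follows that $(\tau-2^w)C^l\fv^w\subset C^{l+1}\fv^w$. Hence $(\tau-2^w)^n$ kills $\fv^w_n$. The eigenvalues $2^w$ are distinct, so the sum is direct.
\end{proof}

We call this second grading of $\fv$ the \emph{order}.

\begin{lem}\label{lem:characters}
Let $1\le i\le D$ and $b\in\sS_q$. There is a character $\pi_{i,b}$ of $\fv$, of weight $q+1$ and order $i$, such that $\pi_{i,b}(g\omega_i)=b(g)$.
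\end{lem}
\begin{proof}
By Theorem~\ref{thm:linear}, we may assume that $b=\Theta(\mathbf x)$ for an admissible word $\mathbf x$. Let $\phi(t)=t^i$. By \eqref{eqn:commute}, the map $\phi_*$ commutes with $G$. Since $k$ is algebraically closed, summing over $i$-th roots gives
\[
\phi_*\omega_l=0\quad(0<l<i),\qquad\phi_*\omega_i=i\,\omega_1 .
\]
Hence $\phi_*\fv^l=0$ for $0<l<i$.

Define $\pi_{i,b}(y)=\frac1i\langle\phi_*y,\mathbf x\rangle$ for $y\in\fv^i$, and let $\pi_{i,b}$ vanish in all other orders. It kills $[\fv^l,\fv^{i-l}]$ for $0<l<i$. It kills $[\fv^0,\fv^i]$ because $\mathbf x$ is admissible. So it is a character, and $\pi_{i,b}(g\omega_i)=\langle g\omega_1,\mathbf x\rangle=b(g)$.
\end{proof}

We also let $\pi_{0,1}$ be the character of order zero with $\pi_{0,1}(\omega_0)=1$.

\subsection{Generators and freeness}

\begin{prop}\label{prop:surjective}
The map \eqref{eqn:c} is an isomorphism.
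\end{prop}
\begin{proof}
Let $w\ge0$ and $b\in\sS_q$, where $b=1$ if $w=0$. Put $n=\rho(w)+q$ and $D=ne$. By Proposition~\ref{prop:normal}(2), we have $\theta_{w'}\in\fv^{w'}\hot k$ whenever $\rho(w')\le n$. In particular, $\tu\subset\fv$ in weights $\le n$.

It suffices to find a functional $\pi$ on $\fv$, of weight $n$ and order $w$, which restricts to a character of $\tu$ and for which $c_w(\pi)$ is a non-zero rational multiple of $b$. Indeed, the other $c_{w'}(\pi)$ then vanish for reasons of order or weight.

If $w<e$, then $\theta_w=\omega_w$, and we take $\pi=\pi_{w,b}$. So let $w=r+je$, with $0\le r<e$ and $j\ge1$. Consider the nilpotent Lie algebra
\[
\fn=(\Q y\oplus\Q y')\ltimes\fm,\qquad\fm=\bigl(\Q[y,y']/(y,y')^{j+1}\bigr)\,x,
\]
in which $\fm$ is abelian and the commuting elements $y$ and $y'$ act by multiplication. Give $y$, $y'$, $x$ the weights $1$, $q+1$, $1$ and the orders $e$, $e$, $r$. The map
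\[
\pi_{e,1}\cdot y+\pi_{e,b}\cdot y'+\pi_{r,1}\cdot x\colon\fv\to\fn/[\fn,\fn]
\]
is a homomorphism which respects both gradings. We have $H^2(\fv)=0$ by Lemma~\ref{lem:SW}. So this map lifts, one central extension at a time, to a homomorphism $\psi\colon\fv\to\fn$ which respects both gradings. Let $\pi$ be the coefficient of $y^{j-1}y'x$ in $\psi$. It has weight $n$ and order $w$.

The characters $\pi_{e,1}$ and $\pi_{e,b}$ kill every $g\theta_{w'}$ with $\rho(w')\leq n$. For $w'<e$ this is because the orders differ. For $w'\ge e$ it is because $\theta_{w'}$ is a sum of brackets. Hence, in weights $\le n$, the map $\psi$ sends $\tu$ into the abelian Lie algebra $\fm$. So $\pi$ restricts to a character of $\tu$.

It remains to compute
\[
\psi(g\theta_w)=P_w(\psi(g\omega_0),\dots,\psi(g\omega_w)).
\]
For $i\ne e$, the element $\psi(g\omega_i)$ has its components in $\fm$, by its order. A monomial of $P_w$ has $j+1$ factors, so it can contribute only if at least $j$ of them equal $\omega_e$. The indices add up to $w$, so the remaining factor is then $\omega_r$. Now $\psi(g\omega_r)=x$, and $\psi(g\omega_e)\equiv y+b(g)y'$ modulo $\fm$. By Proposition~\ref{prop:normal}(3),
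\[
\psi(g\theta_w)=\frac{(y+b(g)y')^j\,x}{j!\,e^j}.
\]
Therefore $c_w(\pi)=b/((j-1)!\,e^j)$.
\end{proof}

\begin{thm}\label{thm:free}
The Lie algebra $\fu$ is free, and the maps $c_w$ give an isomorphism of graded comodules
\[
H^1(\fu)\cong\bigoplus_{w\ge1,\ e\nmid w}\sS\{\rho(w)\}.
\]
\end{thm}
\begin{proof}
Let $Y$ be the space of continuous functionals on $\fr/[\tu,\fr]$. We have $H^2(\tu)=0$ by Lemma~\ref{lem:SW}. So the Hochschild--Serre sequence reads
\[
0\to H^1(\fu)\to H^1(\tu)\to Y\to H^2(\fu)\to0 .
\]
For $\pi\in Y$ and $e\mid w$, the function $c_w(\pi)$ is defined as before. These functions determine $\pi$, by the definition of $\fr$. They lie in $\sS$ by Lemma~\ref{lem:transversal}(3), and $c_0(\pi)\in\Q$. By Proposition~\ref{prop:surjective}, the map $H^1(\tu)\to Y$ is therefore surjective, and its kernel is the stated direct sum.
\end{proof}

\section{Comparison with $K$-theory}\label{section:K}

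\subsection{Relative $K$-theory}
Let $\Omega^\bullet=\Omega^\bullet_k[[t]]\oplus\Omega^{\bullet-1}_k[[t]]\wedge dt$ be the complex of forms without pole. For $n\geq1$, put
\[
F^n=\bigl(J^n\to J^{n-1}\Omega^1\to J^{n-2}\Omega^2\to\cdots\bigr),
\]
where $J^l=k[[t]]$ for $l\le0$. Let $F^n_+$ be the kernel of the surjection $F^n\to\Omega_k^{\ge n}$ given by $t=0$.

We use two known results. Goodwillie's theorem \cite{Gw} is compatible with the Adams operations (\cite{Calambda}, \cite{CHW}), so that
\[
K^{(n)}_{2n-i}(k_m,(t))\cong HC^{(n-1)}_{2n-i-1}(k_m,(t)),
\]
with cyclic homology taken over $\Q$. By the theorem of Feigin and Tsygan on complete intersections \cite{FT}, we have
\[
HC^{(n-1)}_{2n-i-1}(k_m)\cong H^{i-1}(\Omega^\bullet/F^n).
\]
The kernel of $\Omega^\bullet\to\Omega^\bullet_k$ is acyclic. Hence
\begin{equation}\label{eqn:Goodwillie}
K^{(n)}_{2n-i}(k_m,(t))\cong H^i(F^n_+).
\end{equation}

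\begin{lem}\label{lem:F}
The coefficients of $t^wdt/t$, for $w\geq1$ with $(n-i)e<w<(n-i+1)e$, give an isomorphism $H^i(F^n_+)\cong\bigoplus_w\Omega^{i-1}_k$.
\end{lem}
\begin{proof}
The complex $F^n_+$ is the product of its homogeneous parts of degree $w\ge1$ in $t$. In such a part, $t^w\Omega^{i-1}_k$ occurs if and only if $w\ge(n-i+1)e$, and $t^w\Omega^{i-1}_k\wedge dt/t$ occurs if and only if $w>(n-i)e$. When both occur, differentiation in $t$ is an isomorphism between them. So the part is acyclic if $e\mid w$. Otherwise exactly one term is unpaired. It lies in the lowest non-zero degree, and the projection onto it is a map of complexes with acyclic kernel.
\end{proof}

\subsection{The regulator}
By Lemma~\ref{lem:transversal}(1), the form $\Xi_m$ has values in $\fg\ltimes\tu$. Its image in $\fg\ltimes\fu$ has no terms $t^wdt/t$ with $e\mid w$. By Proposition~\ref{prop:normal}, this image maps $\sL_n(k_m)$ to $J^{n-1}\Omega^1$. It satisfies the Maurer--Cartan equation, so it extends to a map of differential graded algebras. We get a commutative square, graded by weight,
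\begin{equation}\label{eqn:square}
\begin{CD}
\Lambda^\bullet\sL(k_m)@>{\reg}>>\Q\oplus\bigoplus_{n\ge1}F^n\\
@V{\spe}VV@VV{t=0}V\\
\Lambda^\bullet\sL(k)@>{\nu}>>\Q\oplus\bigoplus_{n\ge1}\Omega^{\ge n}_k .
\end{CD}
\end{equation}
It is a polylogarithmic counterpart of the square which describes the motivic cohomology of a nilpotent thickening in \cite{EM}.

\begin{thm}\label{thm:square}
The map $\reg$ induces a quasi-isomorphism between the kernels of the vertical maps in \eqref{eqn:square}.
\end{thm}
\begin{proof}
The left kernel is the total cochain complex of $\fg$ with coefficients in $\Lambda^{\ge1}\fu^\vee$. Since $\fu$ is free, the inclusion of the subcomplex $\Lambda^\bullet\sL\otimes H^1(\fu)$ is a quasi-isomorphism. By Theorem~\ref{thm:free}, this subcomplex is
\[
\bigoplus_{e\nmid w}\bigl(\Lambda^\bullet\sL\otimes\sS\bigr)\{\rho(w)\}[-1].
\]
By Theorem~\ref{thm:linear}, its cohomology in degree $i$ and weight $n$ is the sum of one copy of $\Omega^{i-1}_k$ for each $w$ with $e\nmid w$ and $\rho(w)=n-i+1$. The projection to this copy is
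\[
x\otimes\pi\mapsto\nu(x)\,c_w(\pi)(1)=\nu(x)\,\pi(\theta_w),\qquad x\in\Lambda^{i-1}\sL .
\]
This is the coefficient of $t^wdt/t$ in $\reg(x\wedge\pi)=\nu(x)\wedge\pi(\Xi_m)$. The theorem now follows from Lemma~\ref{lem:F}.
\end{proof}

In degree one, this says that the maps $\li_w$, for $(n-1)e<w<ne$, identify
\[
\{x\in\sL_n(k_m)\mid\delta x=0,\ \spe(x)=0\}\cong K^{(n)}_{2n-1}(k_m,(t))
\]
with $k^m$. This is the analogue in weight $n$ of the theorems on the additive dilogarithm in \cite{BE} and \cite{U1}.

\begin{remk}\label{remk:Goncharov}
For $m=1$, Goncharov \cite[Conjectures~1.3 and~4.2]{GEuc} predicted that the scissors congruence groups form a Lie subcoalgebra of $\sL(k_1)$, linear in the infinitesimal direction, whose linearized cochain complex has the same cohomology. The subcoalgebra $\sL(k)\oplus H^1(\fu)\subset\sL(k_m)$ has these properties for every $m$, by the proof above. Its comodules form a full subcategory of $\MT(k;m)$.
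\end{remk}

\subsection{Transversal deformations}
We view an object $M$ of $\MT(k)$ as a graded $\fg$-module. Let $\End_n(M)$ be the space of endomorphisms of degree $n$, through which $\fg_n$ acts. Then $d+\nu$ is a flat connection on $M\otimes k$. A \emph{lifting} of $M$ to $\MT(k;m)$ is an extension of the action of $\fg$ to a graded action of $\fg\ltimes\fu$.

\begin{defn}\label{defn:transversal}
A \emph{Griffiths transversal deformation} of $M$ of order $m$ is a flat connection $d+A$ on $M\otimes k[[t]]$, with
\[
A\in\bigoplus_{n\ge1}\End_n(M)\otimes J^{n-1}\Omega^1,
\]
which restricts to $d+\nu$ at $t=0$. Two deformations are \emph{equivalent} if they differ by a gauge transformation in $\exp(\bigoplus_{n\ge1}\End_n(M)\otimes J^n)$.
\end{defn}

The condition on $A$ is Griffiths transversality for the product of the $J$-adic filtration with the Hodge filtration that the grading of $M$ defines.

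\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Part (1) follows from \eqref{eqn:dual}. The group $\Ext^i_{\MT(k;m)}(\Q(0),\Q(n))$ is the weight $n$ part of $H^i(\Lambda^\bullet\sL(k_m))$, and $\spe$ is split. So (2) follows from Theorem~\ref{thm:square} and \eqref{eqn:Goodwillie}. Part (3) is Theorem~\ref{thm:free}, since for each $j\ge1$ there are $m$ integers $w$ with $\rho(w)=j$ and $e\nmid w$.

For (4), let $C$ be the fibre product of the lower and right maps in \eqref{eqn:square}. The vertical maps are surjective, so $\Lambda^\bullet\sL(k_m)\to C$ is a quasi-isomorphism by Theorem~\ref{thm:square}. Hence
\[
\bigoplus_{n\ge1}\End_n(M)\otimes(\Lambda^\bullet\sL(k_m))_n\to\bigoplus_{n\ge1}\End_n(M)\otimes C_n
\]
is a map of nilpotent differential graded Lie algebras which is a quasi-isomorphism in each weight. By the Goldman--Millson theorem (\cite{GM}, and \cite{DR} for the filtered form), such a map is bijective on gauge classes of Maurer--Cartan elements.

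The source vanishes in degree zero, and its Maurer--Cartan elements are the graded actions of $\fg\ltimes\fu$ on the vector space $M$. A Maurer--Cartan element of the target is an action of $\fg$ together with a transversal deformation of it. The gauge group of the target is the one in Definition~\ref{defn:transversal}, and it fixes the action of $\fg$. This proves (4).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:numberfields}]
By Example~\ref{exms:H}(2), the category $\MT(\ov\Q)$ is the category of all mixed Tate motives over $\ov\Q$. Its Ext groups are the groups $K^{(n)}_{2n-i}(\ov\Q)$; see \cite[\S1]{DG}. So Theorem~\ref{thm:Main}(2) gives \eqref{eqn:expected}.

The group $\Gal(\ov\Q/F)$ acts on $\bL$ with open stabilizers, through its action on motives and on the letters $x_i$. The form $\Xi$ is equivariant. By uniqueness, so is $\Xi_m$. Hence the group acts on $\sL(\ov\Q[t]/(t^{m+1}))$, and $\reg$ is equivariant.

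The equivariant objects are the representations of the semidirect product of $\Gal(\ov\Q/F)$ with the Tannakian group of $\MT(\ov\Q;m)$. Since the Galois group is profinite and the coefficients are rational, their Ext groups are the invariants in $K^{(n)}_{2n-i}(\ov\Q[t]/(t^{m+1}))$. By Galois descent for rational $K$-theory, these invariants are $K^{(n)}_{2n-i}(F[t]/(t^{m+1}))$.
\end{proof}

\end{document}
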